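\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Zero divisors via Huber's theorem]{Zero divisors of closed $J$-anti-invariant forms via Huber's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonthrone and Zhang proved that a non-trivial closed $J$-anti-invariant $2$-form on a compact connected almost complex $4$-manifold vanishes along a $J$-holomorphic subvariety in the canonical class. We give a short proof which needs neither Taubes' theorem on positive cohomology assignments nor any regularity theory for currents. The first non-vanishing derivative of the form puts a complete conformal metric on each stratum of the zero set, and Huber's theorem compactifies the stratum.
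\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A non-trivial holomorphic $2$-form on a compact complex surface vanishes along a canonical divisor. The real part of such a form has a natural analogue on any almost complex $4$-manifold $(M,J)$, namely a closed real $2$-form $\alpha$ which is \emph{$J$-anti-invariant}: $\alpha(J\cdot,J\cdot)=-\alpha$. Draghici, Li and Zhang \cite{DLZ} conjectured that the zero set of $\alpha$ is still a $J$-holomorphic curve, and this was proved by Bonthrone and Zhang \cite[Theorem 1.1]{BZ}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Bonthrone--Zhang]\label{main}
Let $\alpha\not\equiv0$ be a closed $J$-anti-invariant $2$-form on a compact connected almost complex $4$-manifold $(M,J)$. Then $Z=\alpha^{-1}(0)$ is the support of a $J$-holomorphic $1$-subvariety whose class in $H_2(M;\Z)$ is Poincar\'e dual to $K_J=c_1(\Lambda^{2,0}M)$.
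\end{theorem}

The terminology is that of \cite{BZ}. All data are smooth and $M$ has no boundary. A \emph{$J$-holomorphic $1$-subvariety} is a finite, possibly empty, collection $\{(C_i,m_i)\}$ of closed sets $C_i\subset M$ with positive integer weights $m_i$. Each $C_i$ must have finite positive $2$-dimensional Hausdorff measure and no isolated points, and must become a connected smooth surface with $J$-invariant tangent planes once finitely many points are deleted. The support is $\bigcup C_i$ and the class is $\sum m_i[C_i]$.

The proof in \cite{BZ} follows the method of \cite{Zh}. Local foliations by $J$-holomorphic disks and the Carleman similarity principle are used to show that $Z$ has finite measure and carries a positive cohomology assignment. The hardest part, that $Z$ is smooth away from finitely many points, is then supplied by Taubes' recognition theorem \cite[Proposition 6.1]{T}, a close relative of the regularity theorem for almost complex integral cycles \cite{RT}. We know of no earlier proof which avoids a result of this kind.

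Those theorems have to deal with a set or a current that comes with no defining equation. Here there is a smooth defining equation, and we differentiate it. Let $\varphi$ be the $(2,0)$-part of $\alpha$, and let $Z_k$ be the set where $\varphi$ vanishes to order exactly $k$. Away from the closures of $Z_1,\dots,Z_{k-1}$, the set $Z_k$ is a smooth $J$-holomorphic curve by the implicit function theorem, and it has finite area by Stokes' theorem. This is Section \ref{secarea}.

What remains is to control the ends of this curve, where $\nabla^k\varphi$ tends to zero. In Section \ref{secmetric} we rescale the induced metric $g$ to
\[
\tilde g=|\nabla^k\varphi|^{-2}g .
\]
For instance, if $\varphi=z^lw^k\,dz\wedge dw$ with $l\ge1$, then on $\{w=0,\ z\neq0\}$ this is a constant multiple of $|z|^{-2l}|dz|^2$, and the origin has been pushed to infinity. In general $\tilde g$ is complete because $\nabla^k\varphi$ is Lipschitz on $M$. The negative part of its curvature is integrable because $\nabla^k\varphi$ is \emph{holomorphic} along the curve, even though $\varphi$ need not be holomorphic on $M$. By Huber's theorem the curve is a punctured compact Riemann surface, and the punctures are removable. An induction on $k$ finishes the proof.

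Beyond textbook differential geometry and topology, we quote only unique continuation for harmonic forms, Huber's theorem on abstract surfaces, and Gromov's removal of singularities and lower area bound for $J$-holomorphic maps. These are stated as Theorems \ref{aron}, \ref{huber} and \ref{gromov}.

Two of the ideas are borrowed. Stratifying by vanishing order is standard in the study of nodal sets; see for example \cite{CF, Bar}. The finiteness of area could also be deduced from B\"ar's general theorem \cite{Bar}, but we prove it directly. The use of Huber's theorem comes from minimal surface theory \cite{CO}, where Fischer-Colbrie \cite{FC} also combined it with a conformal change of metric.

\section{Smooth sheets and finite area}\label{secarea}

In this section we describe $Z$ locally and bound the area of its smooth part. Fix a $J$-invariant metric $g$ and put $\omega=g(J\cdot,\cdot)$. Write $T=T^{1,0}M$ and $K=\Lambda^{2,0}M$, so that $\alpha=\varphi+\bar\varphi$ for a section $\varphi$ of $K$ with zero set $Z$. The letter $C$ without a subscript denotes a constant which may change from line to line.

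The form $\alpha$ is closed and self-dual, hence harmonic, so the following applies to it.

\begin{theorem}[\cite{Ar, AKS}]\label{aron}
A harmonic form on a connected Riemannian manifold which vanishes to infinite order at a point is identically zero.
\end{theorem}

Thus the vanishing order $\nu(p)$ of $\varphi$ at $p$ is finite. The function $\nu$ is upper semi-continuous, hence bounded, and $Z$ is the disjoint union of the finitely many sets
\[
Z_k=\{\nu=k\},\qquad k\ge1 .
\]
By a \emph{sheet of order $k$} we mean a smooth embedded surface $R\subset M$, without boundary, which lies in $Z_k$ and has $J$-invariant tangent planes. It need not be compact or connected.

\begin{prop}\label{area}
Every sheet has finite area.
\end{prop}

\subsection{The leading term}
For vector fields $U,V$ of type $(1,0)$, the expression $[\bar U,V]^{1,0}$ is tensorial in $\bar U$ and obeys the Leibniz rule in $V$. So there is a unique unitary connection on $T$, the Chern connection, with
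\begin{equation}\label{chern}
\nabla_{\bar U}V=[\bar U,V]^{1,0}.
\end{equation}
We use it on all associated bundles. For $U,V,W$ of type $(1,0)$, Cartan's formula gives
\[
d\varphi(\bar U,V,W)=(\nabla_{\bar U}\varphi)(V,W),\qquad
d\bar\varphi(\bar U,V,W)=-\bar\varphi([V,W]^{0,1},\bar U).
\]
Since $[V,W]^{0,1}$ is tensorial, $d\alpha=0$ implies
\begin{equation}\label{CR}
\nabla_{\bar U}\varphi=B(\bar U)\,\bar\varphi
\end{equation}
for a smooth $(0,1)$-form $B$ with values in $\operatorname{Hom}(\bar K,K)$. In a local frame of $K$, the section $\varphi$ is therefore a complex function $f$ with
\begin{equation}\label{ineq}
|\bar\partial_Jf|\le C|f| .
\end{equation}

Fix $k\ge1$ and let $G=\nabla^k\varphi$, a smooth $K$-valued tensor on all of $M$. It vanishes where $\nu>k$. At a point of $Z_k$ it is non-zero and symmetric, and
\[
G(X_1,\dots,X_k)=\nabla_{X_1}\cdots\nabla_{X_k}\varphi
\]
for all complex vector fields $X_j$, because all lower derivatives of $\varphi$ vanish there.

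\begin{lemma}\label{lead}
At $p\in Z_k$, the tensor $G$ vanishes if one of its arguments is of type $(0,1)$, or is tangent to a sheet through $p$.
\end{lemma}

\begin{proof}
In the first case put that argument last: by \eqref{CR}, $\nabla_{\bar U}\varphi$ vanishes to order at least $k$ at $p$. In the second case put it first: $\nabla_{X_2}\cdots\nabla_{X_k}\varphi$ is zero along the sheet.
\end{proof}

In smooth coordinates $(z,w)\in\C^2$ centred at $p\in Z_k$, in which $J_p$ is standard, the lemma says that
\begin{equation}\label{taylor}
f=P(z,w)+O(|(z,w)|^{k+1}),
\end{equation}
where $P\ne0$ is a homogeneous \emph{holomorphic} polynomial of degree $k$. If $p$ lies on a sheet with tangent plane $\{w=0\}$, then $P$ is a multiple of $w^k$. Hence
\begin{equation}\label{wind}
\text{$\varphi$ has winding number $k$ on small normal circles of a sheet of order $k$.}
\end{equation}
By Taylor's theorem, how small the circles must be is uniform over compact subsets of the sheet.

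\begin{lemma}\label{disk}
The set $Z$ has no isolated points. Each $p\in Z_k$ lies on a smooth embedded open disk $S$ such that $T_pS$ is $J$-invariant and $Z_k\subset S$ near $p$. If all zeros near $p$ have order $k$, then $Z_k=S$ near $p$.
\end{lemma}

\begin{proof}
After a complex linear change of coordinates, $P(0,w)=w^k$. The function $h=\partial_w^{k-1}f$ vanishes on $Z_k$, and its linear part at the origin is $k!\,w+cz$ for some $c\in\C$. Choose $r>0$ small, and then $\delta>0$ small. By the implicit function theorem, the zero set of $h$ in $\{|z|<\delta,\ |w|<r\}$ is a smooth graph $S=\{w=\sigma(z)\}$, and $T_pS$ is a complex line.

By \eqref{taylor}, $f(0,\cdot)$ has winding number $k$ on $|w|=r$, and hence so does $f(z,\cdot)$ for $|z|<\delta$. Each $f(z,\cdot)$ therefore has a zero in $|w|<r$. As $r$ is arbitrarily small, $p$ is not isolated in $Z$. If all these zeros have order $k$, they lie on $S$, so they are the points $(z,\sigma(z))$ and $S\subset Z_k$.
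\end{proof}

\subsection{The area bound}

\begin{proof}[Proof of Proposition \ref{area}]
Let $R$ be a sheet. Since $Z$ is compact, it suffices to bound the area of $R$ near an arbitrary point $p\in Z$. Put $m=\nu(p)$ and write $f=f_1+if_2$ near $p$. By \eqref{taylor}, the degree $m$ Taylor polynomial of $f_2$ is $\operatorname{Im}P\not\equiv0$. Choose real linear coordinates $x_1,\dots,x_4$ such that it vanishes identically on none of the axes. Then $\partial_{x_j}^mf_2\neq0$ on a small cube $Q$ about $p$, for every $j$. By Rolle's theorem, $f_2$ has at most $m$ intervals of monotonicity on any segment in $Q$ parallel to an axis.

Let $\beta:\R\to[-2,2]$ be smooth and non-decreasing, with $\beta'=1$ on $[-1,1]$ and $\beta'=0$ outside $[-2,2]$. For $\ep>0$ put $s=\beta(f_1/\ep)$ and $t=\beta(f_2/\ep)$. The total variation of $t$ on each of the above segments is at most $4m$, so $\int_Q|dt|\le C$. Here and below $C$ is independent of $\ep$. Let $\chi\ge0$ be a cut-off function supported in $Q$ and equal to $1$ on an open neighbourhood $Q'$ of $p$. By Stokes' theorem,
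\[
\int\chi\,ds\wedge dt\wedge\omega=\int s\,dt\wedge d(\chi\omega)\le C .
\]
On the other hand, pointwise,
\[
ds\wedge dt\wedge\omega=\ep^{-2}\beta'(f_1/\ep)\,\beta'(f_2/\ep)\left(\tfrac12|df|^2-|\bar\partial_Jf|^2\right)d\mathrm{vol}.
\]
This vanishes where $|f|>3\ep$, so by \eqref{ineq} the term containing $\bar\partial_Jf$ is uniformly bounded. We conclude that
\begin{equation}\label{energy}
\int_{Q'\cap\{|f|<\ep\}}|df|^2\,d\mathrm{vol}\le C\ep^2 .
\end{equation}

Now let $A\subset R\cap Q'$ be compact. Take geodesic normal disks $D_x$, $x\in A$, of one small radius. We may assume that they are disjoint and lie in $Q'$, that \eqref{wind} holds on their boundaries, and that on their union $d\mathrm{vol}$ is at least half the product of the area elements of $R$ and $D_x$. Let $\ep$ be less than the minimum of $|f|$ on the boundaries. By \eqref{wind}, each $f(D_x)$ contains the disk of radius $\ep$ about $0$, and so
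\[
\int_{D_x\cap\{|f|<\ep\}}|df|^2\ge\pi\ep^2 .
\]
Integrating over $A$ and comparing with \eqref{energy} gives $\operatorname{Area}(A)\le 2C/\pi$. This bound does not depend on $A$.
\end{proof}

\section{A complete conformal metric}\label{secmetric}

In this section we compactify the sheets and deduce Theorem \ref{main}. Note that $J$ makes every sheet a Riemann surface, on which $g$ is a conformal metric.

\begin{prop}\label{compactify}
Let $R$ be a sheet of order $k$ which is relatively closed in $Z_k$. Then $R$ has finitely many components. Each is biholomorphic to a compact Riemann surface $\Sigma$ minus a finite set, and its inclusion in $M$ extends to a $J$-holomorphic map $\Sigma\to M$. In particular, $\overline R\setminus R$ is finite.
\end{prop}

We will use two classical results.

\begin{theorem}[{Huber \cite[Theorems 13 and 15]{Hu}}]\label{huber}
Suppose that the negative part of the Gauss curvature of a complete connected oriented Riemannian surface is integrable. Then the surface is conformally equivalent to a compact Riemann surface minus a finite, possibly empty, set.
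\end{theorem}

\begin{theorem}[Gromov \cite{Gr}]\label{gromov}
Let $(M,J,g)$ be a compact almost Hermitian manifold.
\begin{enumerate}
\item A $J$-holomorphic map of finite area from a punctured disk to $M$ extends $J$-holomorphically over the puncture.
\item The areas of non-constant $J$-holomorphic maps from closed connected Riemann surfaces to $M$ have a positive lower bound.
\end{enumerate}
\end{theorem}

Part (2) is a case of the monotonicity lemma. Neither part requires a symplectic form; proofs in this generality are in \cite[Chapters II and III]{Hum} and \cite{Zi}.

The main point is the following computation, which is a pointwise form of the adjunction formula.

\begin{lemma}\label{curv}
Let $R$ be a sheet of order $k$, with Gauss curvature $\kappa$ and Laplacian $\Delta=\operatorname{div}\operatorname{grad}$ for the induced metric. Then $\kappa+\Delta\log|G|$ is bounded below on $R$.
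\end{lemma}

\begin{proof}
Over a Riemann surface, a Hermitian bundle with a unitary connection is a holomorphic bundle with $\bar\partial=\nabla^{0,1}$. For a nowhere zero local holomorphic section $e$, a bound on the curvature gives a lower bound for $\Delta\log|e|$, and a two-sided bound if the rank is one; see \cite[Chapter I]{Ko}. We apply this to $T|_R$, $\Lambda^2T|_R$ and $K|_R$. Their curvatures are uniformly bounded, since they are restrictions of smooth forms on the compact manifold $M$.

Let $\zeta$ be a local holomorphic coordinate on $R$ and let $L=\partial/\partial\zeta$. Since $[\bar L,L]=0$, \eqref{chern} shows that $L$ is a holomorphic section of $T|_R$. Complete it to a local holomorphic frame $L,V$ of $T|_R$, and extend both to $(1,0)$ vector fields on an open subset of $M$.

We claim that the section $\gamma=G(V,\dots,V)=(\nabla_V)^k\varphi$ of $K|_R$ is holomorphic. Commute $\nabla_{\bar L}$ past the $k$ factors $\nabla_V$. Each commutator is $\nabla_{[\bar L,V]}$ plus a curvature term. The curvature terms leave at most $k-1$ derivatives on $\varphi$, so they vanish on $R$. Hence, on $R$,
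\[
\nabla_{\bar L}\gamma=k\,G([\bar L,V],V,\dots,V)+(\nabla_V)^k\nabla_{\bar L}\varphi .
\]
Along $R$ we have $[\bar L,V]^{1,0}=\nabla_{\bar L}V=0$, so the first term vanishes by Lemma \ref{lead}. In the second term substitute \eqref{CR}. Only the summand in which all $k$ derivatives fall on $\bar\varphi$ can be non-zero on $R$, and it equals
\[
B(\bar L)\,(\nabla_V)^k\bar\varphi=B(\bar L)\,\overline{G(\bar V,\dots,\bar V)}=0,
\]
again by Lemma \ref{lead}. This proves the claim.

By the same lemma, $G$ sees only the $(1,0)$ direction orthogonal to $L$. The component of $V$ in that direction has length $|L\wedge V|/|L|$. So $\gamma$ is nowhere zero and
\[
\log|G|=\log|\gamma|-k\log|L\wedge V|+k\log|L| .
\]
Since $\kappa=-\Delta\log|L|$, we obtain
\[
\kappa+\Delta\log|G|=\Delta\log|\gamma|-k\,\Delta\log|L\wedge V|+(k-1)\,\Delta\log|L| .
\]
By the first paragraph, the first two terms on the right are bounded and the third is bounded below, with constants independent of the local choices.
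\end{proof}

\begin{proof}[Proof of Proposition \ref{compactify}]
Give $R$ the metric $\tilde g=|G|^{-2}g$. Since $R$ is closed in $Z_k$, every point of $\overline R\setminus R$ has order greater than $k$, so $G$ vanishes there. Hence $R\cap\{|G|\ge\delta\}$ is compact for every $\delta>0$, that is, $\log|G|$ is a proper function on $R$. Moreover
\[
\bigl|d\log|G|\bigr|_{\tilde g}=\bigl|d|G|\bigr|_g\le\max_M|\nabla G| .
\]
A Riemannian manifold with a proper function of bounded gradient is complete, so every component of $(R,\tilde g)$ is complete.

By the formula for a conformal change and Lemma \ref{curv}, the curvature form of $\tilde g$ satisfies
\[
\tilde\kappa\,dA_{\tilde g}=(\kappa+\Delta\log|G|)\,dA_g\ge-C\,dA_g .
\]
The $g$-area of $R$ is finite by Proposition \ref{area}, so Theorem \ref{huber} applies to each component. By Theorem \ref{gromov}(1), the inclusion of the component extends over its punctures. By Theorem \ref{gromov}(2) and the finiteness of the total area, there are only finitely many components.
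\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R_k$ be the set of non-isolated points of $Z_k$; it is relatively closed in $Z_k$. We show by induction on $k\geq1$ that
\[
R_k\text{ is a sheet, and }\overline{Z_k}\setminus R_k\text{ is finite.}
\]
Assume this for all $j<k$. Then $F=Z_k\cap\bigcup_{1\le j<k}\overline{Z_j}$ is finite; for $k=1$ it is empty. Let $p\in Z_k$ and let $S$ be the disk given by Lemma \ref{disk}.

If $p\notin F$, then all zeros near $p$ have order $k$, so $Z_k=S$ near $p$.

If $p\in F$, pass to a neighbourhood of $p$ which meets $S$ in a disk, contains no other point of $F$, and in which $\nu\le k$ and $Z_k\subset S$. There $Z_k\setminus\{p\}$ is closed in $S\setminus\{p\}$, being defined by $\nu\ge k$. It is also open in $S\setminus\{p\}$, being a surface by the previous case. A punctured disk is connected, so either $p$ is isolated in $Z_k$ or $Z_k=S$ near $p$.

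Thus $R_k$ is a sheet and $Z_k\setminus R_k\subset F$. By Proposition \ref{compactify}, $\overline{R_k}\setminus R_k$ is finite. This completes the induction.

Let $C_1^\circ,\dots,C_n^\circ$ be the components of all the sheets $R_k$. Let $C_i$ be the closure of $C_i^\circ$, and put $m_i=k$ if $C_i^\circ\subset R_k$. By Propositions \ref{area} and \ref{compactify}, $\{(C_i,m_i)\}$ is a $J$-holomorphic $1$-subvariety. The set $Z\setminus\bigcup C_i$ is finite and open in $Z$. As $Z$ has no isolated points, it is empty, and $Z=\bigcup C_i$.

It remains to compute the class. Remove from $M$ the finite set $\bigcup(C_i\setminus C_i^\circ)$ and call the result $M'$. The zero set of $\varphi$ in $M'$ is the disjoint union of the connected, properly embedded surfaces $C_i\cap M'$. By the Thom isomorphism, their Thom classes form a basis of $H^2(M',M'\setminus Z;\Z)$. The relative Euler class of $(K,\varphi)$ lies in this group. Its coefficients are the winding numbers of $\varphi$ on normal circles, which are the $m_i$ by \eqref{wind}. Therefore $K_J$ and $\sum m_i\,\mathrm{PD}[C_i]$ have the same restriction to $M'$. The restriction map on $H^2$ is injective because $H^2(M,M';\Z)=0$, so the two classes are equal.
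\end{proof}

\section{Further discussions}

The proof identifies the multiplicity $m_i$ as the vanishing order of $\alpha$ at all but finitely many points of $C_i$. It also exhibits each $C_i$ directly as the image of a compact Riemann surface.

Closedness of $\alpha$ was used only to obtain \eqref{CR} and the finiteness of $\nu$. The latter also follows from \eqref{CR}: differentiating it gives $|\Delta_Mf|\le C(|f|+|df|)$, to which \cite{Ar} applies. So the argument works unchanged for a non-trivial solution of \eqref{CR} in any Hermitian line bundle $E\to M$ with a unitary connection, and yields a subvariety dual to $c_1(E)$. For $B=0$ this recovers the description in \cite{Zh} of the zero locus of a pseudoholomorphic section of a line bundle.

The argument depends on the zero set having real dimension two. It does not address the question in \cite{BZ} about zero sets in higher dimensions.

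\end{document}
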